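# A short proof of the central limit theorem for inverse regression with random slices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Portier proved a functional central limit theorem for the rank-based process behind sliced inverse regression with equal-size slices. We prove it under the same hypotheses from one fourth-moment bound for random signs and one exact identity. The proof uses no entropy, chaining, Donsker theorem, quantile-process theory or functional delta method. The same argument gives the bootstrap version under weaker conditions on the weights. It also extends to unbounded inverse regression curves, such as that of the Gaussian linear model.

## 1. The theorem and earlier proofs

Let $(Z_i,Y_i)$ be i.i.d. copies of $(Z,Y)\in\mathbb R^p\times\mathbb R$. Let $F$ be the distribution function of $Y$, let $\hat F$ be its empirical version, and write $F^-(u)=\inf\{y:F(y)\ge u\}$. For $u\in[0,1]$ put

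$$
c(u)=E\big[Z\,1\{Y\le F^-(u)\}\big],\qquad
\hat c(u)=\frac1n\sum_{i=1}^n Z_i\,1\{Y_i\le \hat F^-(u)\}.
$$

**Theorem 1** (Portier [13, Theorem 3]). *Suppose that $E|Z|^2<\infty$, that $F$ is continuous, and that $c$ is continuously differentiable on $[0,1]$. Then $X_n=\sqrt n(\hat c-c)$ converges weakly in $\ell^\infty([0,1])^p$ to a tight centred Gaussian process with covariance*

$$
\gamma(u,v)=\operatorname{cov}\Big((Z-c'(u))1\{Y\le F^-(u)\},\ (Z-c'(v))1\{Y\le F^-(v)\}\Big).
$$

This is the covariance called $\gamma_3$ in [13]. It is the main theorem of that paper: the limit laws of sliced inverse regression (SIR) and cumulative slicing (CUME) follow from it, as recalled in Section 3.

### Earlier proofs

The process $n\hat c$ is the partial sum process of the induced order statistics, or concomitants. Invariance principles for such sums go back to Bhattacharya [1, 2], whose first paper uses Skorokhod embedding, and to Sen [15]. The closest arguments I know are these.

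- **Bracketing.** Davydov and Egorov [7] obtained functional limit theorems under second moments. Their method, as presented and extended in [5], constructs brackets and applies Ossiander's bracketing central limit theorem.
- **Uniform entropy.** Portier [13] uses a uniform-entropy permanence theorem, Hadamard differentiability of inversion and of composition, and the functional delta method. These are [17, Theorem 2.10.20, Lemmas 3.9.23 and 3.9.27, Theorem 3.9.4].
- **Skorokhod space.** For nonrandom thresholds, the classical route to tightness is the Chentsov–Billingsley moment criterion [3, Theorem 15.6]. Marckert and Renault [10] give a direct proof for $Z=f(Y)$. It uses Poissonization, Donsker's theorem and an additional variance hypothesis. In both cases the random thresholds remain to be treated.

### What is new

The main contribution is the proof in Section 2. It replaces the two substantial parts of the earlier proofs as follows.

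| Task | Earlier tools | Here |
|---|---|---|
| Tightness | Entropy theorems, or the Chentsov–Billingsley criterion | One fixed grid and a fourth moment of random signs |
| Random slices | Quantile process and functional delta method | Identity (5) and the rounding bound (6) |

The fourth moment is taken over the signs only. Hence two moments of $Z$ suffice, without truncation.

The individual devices are classical. In particular, Marcus and Zinn [11] used symmetrization to bound weighted empirical distribution processes.

Sections 4 and 5 weaken hypotheses of [13]. They are not needed for Theorem 1.

### Notation and background

Write $\|f\|=\sup_t|f(t)|$. For $k\ge1$ let $I_j=(\frac{j-1}k,\frac jk]$, and define the seminorm

$$
\omega_k(f)=\max_{1\le j\le k}\ \sup_{t\in I_j}\Big|f(t)-f\big(\tfrac{j-1}k\big)\Big|.
$$

If $|s-t|\le1/k$, then $|f(s)-f(t)|\le3\omega_k(f)$.

We use the law of large numbers, the central limit theorem in $\mathbb R^d$, continuous mapping and Slutsky's lemma. We also use the basic criterion for weak convergence [16, Theorem 18.14]: bounded processes $f_n$ converge weakly in $\ell^\infty$ to a tight limit if their finite-dimensional laws converge and

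$$
\lim_{k\to\infty}\limsup_{n\to\infty}P(\omega_k(f_n)>\eta)=0\quad\text{for all }\eta>0. \tag{1}
$$

## 2. Proof of Theorem 1

The variables $U=F(Y)$ and $U_i=F(Y_i)$ are uniform. The event $\{Y\le F^-(u)\}$ is contained in $\{U\le u\}$, and both have probability $u$. Hence $c(u)=E[Z1\{U\le u\}]$. Define $W_n=(\alpha_n,G_n)$ by

$$
\alpha_n(t)=\frac1{\sqrt n}\sum_{i=1}^n\big(1\{U_i\le t\}-t\big),\qquad
G_n(t)=\frac1{\sqrt n}\sum_{i=1}^n\big(Z_i1\{U_i\le t\}-c(t)\big).
$$

### Step 1: tightness

Let $S_l=\sum_{i\le l}\varepsilon_ib_i$, with real numbers $b_i$ and independent fair signs $\varepsilon_i$. Then

$$
E\max_{l\le m}S_l^4\ \le\ 2\,ES_m^4\ \le\ 6\Big(\sum_{i\le m} b_i^2\Big)^2. \tag{2}
$$

The second inequality follows by expanding $S_m^4$. The first is Lévy's reflection argument. Reversing all signs after the first $l$ with $|S_l|>x$ preserves their law. The old and new values of $S_m$ average to $S_l$, so one of them exceeds $x$ in modulus. Thus $P(\max_l|S_l|>x)\le2P(|S_m|>x)$.

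**Lemma.** *Let $\xi$ be a coordinate of $(1,Z)$ and let $g_n$ be the corresponding coordinate of $W_n$. With $v_j=E[\xi^21\{U\in I_j\}]$,*

$$
\limsup_{n\to\infty}E\,\omega_k(g_n)\le2\Big(6\sum_{j=1}^k v_j^2\Big)^{1/4}.
$$

*Proof.* Build $\tilde g_n$ from an independent copy of the sample. Exchanging the $i$th observations of the two samples reverses the sign of the $i$th summand of $g_n-\tilde g_n$. So independent fair signs can be inserted without changing its law. Jensen's inequality and the triangle inequality give

$$
E\,\omega_k(g_n)\le E\,\omega_k(g_n-\tilde g_n)\le2E\,\omega_k(R_n),\qquad
R_n(t)=\frac1{\sqrt n}\sum_i\varepsilon_i\xi_i1\{U_i\le t\}. \tag{3}
$$

Fix the data. As $t$ crosses $I_j$, the increment $R_n(t)-R_n(\frac{j-1}k)$ runs through partial sums of the kind in (2), taken in increasing order of the $U_i$. Their squared coefficients add up to

$$
v_{nj}=\frac1n\sum_i\xi_i^21\{U_i\in I_j\}.
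$$

Bounding the maximum over $j$ by the sum gives $E_\varepsilon\,\omega_k(R_n)^4\le6\sum_jv_{nj}^2$. Therefore

$$
E\,\omega_k(g_n)\le2E\Big[\Big(6\sum_jv_{nj}^2\Big)^{1/4}\Big]. \tag{4}
$$

By the law of large numbers, $v_{nj}\to v_j$. The variable in square brackets is bounded in $L^2$, because $(\sum_jv_{nj}^2)^{1/2}\le\sum_jv_{nj}$, which has mean $E\xi^2$. We may therefore pass to the limit in (4). ∎

Since $\xi^2$ is integrable and $P(U\in I_j)=1/k$,

$$
\sum_jv_j^2\le E\xi^2\cdot\max_jv_j\longrightarrow0\qquad(k\to\infty).
$$

So $W_n$ satisfies (1). By the finite-dimensional central limit theorem, $W_n$ converges weakly to a tight centred Gaussian process $W$ with the same covariance as $W_n$. In particular $\|W_n\|=O_P(1)$.

### Step 2: the random slices

Almost surely the $U_i$ are distinct, lie in $(0,1)$, and are ordered as the $Y_i$ are. Let $q=q(u)$ be the $\lceil nu\rceil$th smallest $U_i$, with $q(0)=0$. Then $\hat c(u)=n^{-1}\sum_iZ_i1\{U_i\le q\}$.

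Put $D(u,t)=\int_0^1c'(t+s(u-t))\,ds$, so that $c(u)-c(t)=D(u,t)(u-t)$. Since $G_n(q)=\sqrt n(\hat c(u)-c(q))$, we have the exact identity

$$
X_n(u)=G_n(q)-D(u,q)\,\sqrt n\,(u-q). \tag{5}
$$

Since $\alpha_n(q)=\sqrt n(\lceil nu\rceil/n-q)$, we also have

$$
\sup_u\big|\sqrt n\,(u-q)-\alpha_n(q)\big|\le n^{-1/2}. \tag{6}
$$

By (6) and $\|\alpha_n\|=O_P(1)$, we get $\|q-\mathrm{id}\|=o_P(1)$. As $c'$ is uniformly continuous, it follows that $\sup_u|D(u,q)-c'(u)|=o_P(1)$. Moreover $\|W_n\circ q-W_n\|\le3\omega_k(W_n)$ whenever $\|q-\mathrm{id}\|\le1/k$, so this norm is $o_P(1)$ by (1). Substituting in (5) gives

$$
\|X_n-LW_n\|=o_P(1),\qquad\text{where } L(\alpha,G)=G-c'\alpha. \tag{7}
$$

The map $L$ is linear and bounded, so $X_n$ converges weakly to the tight centred Gaussian process $LW$. Finally, $LW_n(u)$ is the centred, normalized sum of the vectors $(Z_i-c'(u))1\{U_i\le u\}$. Hence $LW$ has covariance $\gamma$. This proves Theorem 1. ∎

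## 3. Consequences for inverse regression

**SIR and CUME** [13, Theorem 5]. For a probability measure $\nu$ on $[0,1]$ let $A(\mu)=\int\mu\mu^{\mathsf T}d\nu$. For CUME let $T$ be the identity. For SIR with slice width $\rho$ let $Tf(u)=f(u+\rho/2)-f(u-\rho/2)$, with arguments truncated to $[0,1]$. Then

$$
\sqrt n\big(A(T\hat c)-A(Tc)\big)=\int\Big[(TX_n)(Tc)^{\mathsf T}+(Tc)(TX_n)^{\mathsf T}\Big]d\nu+n^{-1/2}A(TX_n). \tag{8}
$$

The last term is $O_P(n^{-1/2})$, and the integral is a bounded linear function of $X_n$. So the left side has a centred Gaussian limit, namely the integral with $LW$ in place of $X_n$.

**Second-moment methods.** We did not assume that $Z$ is standardized. If $E|Z|^4<\infty$, Theorem 1 therefore applies to $\operatorname{vec}(ZZ^{\mathsf T}-I)$ under the corresponding smoothness hypothesis.

**Fixed slices** [13, Theorem 2]. For arbitrary $F$, enlarge the probability space so that $Y=F^-(U)$ with $U$ uniform. The normalized process with known thresholds $\Phi^-(u)$ is $G_n\circ F\circ\Phi^-$. It converges by Step 1 alone.

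## 4. The bootstrap

For each $n$ let $w_1,\dots,w_n\ge0$ be exchangeable weights, independent of the data, such that

$$
\sum_iw_i=n,\qquad \frac1n\sum_i(w_i-1)^2\xrightarrow{P}1,\qquad \frac{\max_iw_i}{\sqrt n}\xrightarrow{P}0. \tag{9}
$$

Portier's conditions (B1)–(B3) imply (9). Indeed, the tail condition in (B2) gives $nP(w_1>\eta\sqrt n)\to0$ for each $\eta>0$. We do not need the other half of (B2), which is $\sup_n\int_0^\infty P(w_1>x)^{1/2}dx<\infty$.

Define

$$
\hat F^*(y)=\frac1n\sum_iw_i1\{Y_i\le y\},\qquad
\hat c^*(u)=\frac1n\sum_iw_iZ_i1\{Y_i\le\hat F^{*-}(u)\},
$$

and let $X_n^*=\sqrt n(\hat c^*-\hat c)$. Write $E_w$ for expectation over the weights, taken as an outer expectation where needed. Let $BL_1$ be the set of real functions on $\ell^\infty([0,1])^p$ that are bounded by $1$ and $1$-Lipschitz.

**Theorem 2.** *Under (9) and the hypotheses of Theorem 1,*

$$
\sup_{f\in BL_1}\big|E_wf(X_n^*)-Ef(LW)\big|\longrightarrow0\quad\text{in outer probability.}
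$$

The proof in [13] invokes the Præstgaard–Wellner theorem [14] and the bootstrap delta method. For the ordinary empirical process, see also Mason and Newton [12]. We instead condition on the weights, as in [6], and use Hoeffding's device of two independent copies [9]; see also [4].

*Proof.* Write $W_n=n^{-1/2}\sum_ih_i$, where the $h_i$ are the i.i.d. centred summands from Section 2. Put $a_i=(w_i-1)/\sqrt n$ and $W^a=\sum_ia_ih_i$.

*Tightness.* First take deterministic coefficients with $\sum a_i^2\to1$ and $\max|a_i|\to0$. The proof of the Lemma applies to $W^a$ with

$$
v_{nj}=\sum_ia_i^2\xi_i^21\{U_i\in I_j\}.
$$

These still tend to $v_j$ in $L^1$. For bounded $\xi$ their variance is $O(\sum a_i^4)=o(1)$, and the general case follows by approximating $\xi^2$ in $L^1$.

For our random coefficients, every subsequence has a further subsequence along which the two conditions hold almost surely. Conditioning on the weights and applying Markov's inequality shows that $W^a$ satisfies (1). The case $k=1$ gives $\|W^a\|=\omega_1(W^a)=O_P(1)$.

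*Linearization.* Put $q^*(u)=F(\hat F^{*-}(u))$, with $q^*(0)=0$. Repeat Step 2 with $\hat c^*$, $q^*$ and $W_n+W^a=n^{-1/2}\sum_i w_ih_i$. Identity (5) holds because $\sum w_i=n$. The jumps of $\hat F^*$ are at most $\max_iw_i/n$, so the right side of (6) becomes $\max_iw_i/\sqrt n=o_P(1)$. Thus $\sqrt n(\hat c^*-c)=L(W_n+W^a)+o_P(1)$ uniformly. Subtracting (7),

$$
\|X_n^*-LW^a\|=o_P(1). \tag{10}
$$

*The conditional law on a grid.* Fix $k$. Let $N^a$, $N$ and $\zeta_i$ be the vectors of values of $W^a$, $W$ and $h_i$ at the points $j/k$. Let $b$ be a copy of $a$, independent of $a$ and of the data. Both $a$ and $b$ sum to zero, so for a uniform random permutation $\sigma$,

$$
E_\sigma\Big(\sum_ia_ib_{\sigma(i)}\Big)^2=\frac{\sum_ia_i^2\,\sum_ib_i^2}{n-1}.
$$

By exchangeability, $\sum_ia_ib_i\to0$ in probability.

Condition on $(a,b)$, again along subsequences, and apply the Lindeberg theorem to $\sum_i(a_i\zeta_i,b_i\zeta_i)$. With $r_i^2=a_i^2+b_i^2$, the Lindeberg sum is at most

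$$
\Big(\sum_ir_i^2\Big)\,E_\zeta\big[|\zeta_1|^21\{|\zeta_1|\max_ir_i>\eta\}\big]\longrightarrow0.
$$

Hence $(N^a,N^b)$ converges in law to two independent copies of $N$. For bounded continuous $g$, this gives

$$
E\big[E_wg(N^a)\big]\to Eg(N),\qquad
E\big[(E_wg(N^a))^2\big]=E\big[g(N^a)g(N^b)\big]\to(Eg(N))^2.
$$

So $E_wg(N^a)\to Eg(N)$ in probability. Take a countable convergence-determining family of functions $g$ and pass to almost surely convergent subsequences. This shows that the bounded-Lipschitz distance between the conditional law of $N^a$ and the law of $N$ tends to zero in probability.

*Removing the grid.* Let $\pi_kf$ equal $f(\frac{j-1}k)$ on $I_j$ and $f(0)$ at $0$, so that $\|f-\pi_kf\|=\omega_k(f)$. The process $L\pi_kW^a$ is a fixed linear function of $N^a$. The supremum in the theorem is therefore at most

$$
E_w\big[2\wedge\|X_n^*-L\pi_kW^a\|\big]+o_P(1)+\|L\|\,E\omega_k(W).
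$$

Let $n\to\infty$ and then $k\to\infty$. The mean of the first term tends to zero, by (10) and by (1) for $W^a$. The last term tends to zero by the Lemma, since $E\omega_k(W)\le\liminf_nE\omega_k(W_n)$. ∎

The bootstrap for the SIR and CUME matrices [13, Theorem 6] follows. Apply (8) with $(\hat c^*,\hat c,X_n^*)$ in place of $(\hat c,c,X_n)$, and use $\|\hat c-c\|=o_P(1)$.

## 5. Unbounded inverse regression curves

The derivative $c'(u)$ is a version of $E[Z\mid U=u]$, and Theorem 1 requires it to be bounded. This excludes the Gaussian example $Y=Z^{(1)}+0.1e$ used in [13]. There the first coordinate of $c'$ is a nonzero multiple of the normal quantile function.

Continuous differentiability on the open interval is not enough by itself. Take $Y=U$ and $Z=m(U)$, where $m\in L^2$ is continuous on $(0,1)$ and has narrow spikes with $m(2^{-j})=2^j$. Then

$$
\gamma(2^{-j},2^{-j})^{1/2}\ge2^{(j-1)/2}-(EZ^2)^{1/2}\to\infty,
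$$

which is impossible for a Gaussian process with bounded paths. A monotone square-integrable envelope does suffice. Endpoint conditions of a similar kind are familiar for Lorenz curves [8].

**Theorem 3.** *Suppose that $E|Z|^2<\infty$, that $F$ is continuous, and that $c$ is continuously differentiable on $(0,1)$ with*

$$
|c'(t)|\le M(t)+M(1-t)
$$

*for some positive nonincreasing $M\in L^2(0,1)$. Then the conclusion of Theorem 1 holds, with $c'$ set to $0$ at the endpoints.*

The Gaussian example is covered by $M(t)=\sqrt{2\log(1/t)}$.

*Proof.* Put $H(t)=\int_0^1M(st)\,ds$ and $J(t)=H(t)+H(1-t)$. The function $H$ is continuous, nonincreasing and at least $M$. Minkowski's integral inequality gives Hardy's bound $\|H\|_{L^2}\le2\|M\|_{L^2}$.

We have $t+s(u-t)\ge(1-s)t$ and $1-t-s(u-t)\ge(1-s)(1-t)$. Therefore

$$
|D(u,t)|\le J(t)\qquad(0\le u\le1,\ 0<t<1). \tag{11}
$$

Step 1, formulas (5) and (6), and $\|q-\mathrm{id}\|=o_P(1)$ all remain valid.

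For $U_i\le t$, the ratios $H(t)/H(U_i)$ lie in $[0,1]$ and are nondecreasing in $U_i$. Summation by parts gives

$$
H(t)\Big|\sum_i\varepsilon_i1\{U_i\le t\}\Big|\le2\sup_{s\le t}\Big|\sum_i\varepsilon_iH(U_i)1\{U_i\le s\}\Big|.
$$

Symmetrizing as in (3), then using (2) and Jensen's inequality, we obtain

$$
E\sup_{0<t\le\delta}H(t)|\alpha_n(t)|\le8\Big(\int_0^\delta H^2\Big)^{1/2}.
$$

Let $\tau_n(\delta)$ be the supremum of $J|\alpha_n|$ over $(0,\delta]\cup[1-\delta,1)$. Apply the last bound also to the $1-U_i$, and note that $J\le2H$ on $(0,\frac12]$. This gives

$$
\lim_{\delta\to0}\sup_nE\,\tau_n(\delta)=0. \tag{12}
$$

Put $\Lambda_n=G_n-c'\alpha_n$. Within distance $\delta$ of the endpoints, $|c'\alpha_n|\le\tau_n(\delta)$. On $[\delta/2,1-\delta/2]$, the function $c'$ is bounded and uniformly continuous. So (12) and Step 1 show that $\Lambda_n$ is bounded and satisfies (1). By the finite-dimensional central limit theorem, it converges weakly to a tight centred Gaussian process with covariance $\gamma$.

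For $u>0$, formulas (5), (6) and (11) give

$$
|X_n(u)-\Lambda_n(q)|\le|D(u,q)-c'(q)|\,|\alpha_n(q)|+n^{-1/2}\max_iJ(U_i).
$$

For $u=0$ the left side vanishes. The last term is $o_P(1)$ because $EJ(U)^2<\infty$. The first term is uniformly $o_P(1)$ where $q\in[\delta,1-\delta]$, and is at most $2\tau_n(\delta)$ elsewhere. By (12), $\|X_n-\Lambda_n\circ q\|=o_P(1)$. Finally, (1) gives $\|\Lambda_n\circ q-\Lambda_n\|=o_P(1)$. ∎
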